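\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Module categories and formal subgroups]{Module categories over affine group schemes and formal subgroups}
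\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be an affine group scheme over an algebraically closed field of any characteristic. We give a short, self-contained proof that the indecomposable exact module categories over $\Coh_f(G)$ are classified by conjugacy classes of formal subgroups of $G$ equipped with a $2$-cocycle. For finite $G$ this is a theorem of Gelaki. His theorem is stated for all $G$, in terms of closed group subschemes. We show that in that form it fails for every $G$ of finite type and positive dimension, so the passage to formal subgroups is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and let $k$ be an algebraically closed field. The indecomposable exact module categories over the category $\Vect(G)$ of $G$-graded vector spaces correspond to conjugacy classes of pairs $(H,\psi)$, where $H$ is a subgroup and $\psi\in H^2(H,k^\times)$ \cite{O,EO,EGNO}. The reason is simple. By Schur's lemma the internal End of a simple object is a graded division algebra, and such an algebra is a twisted group algebra.

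Gelaki \cite[Theorem 3.9]{G1} stated the same classification for an arbitrary affine group scheme $G$. Here $\Vect(G)$ becomes the tensor category $\Coh_f(G)$ of finite dimensional $\OO(G)$-modules, $H$ is a closed group subscheme, and the module category attached to $(H,\psi)$ is the category $\Coh_f^{(H,\psi)}(G)$ of twisted equivariant coherent sheaves supported on finitely many $H$-cosets.

Our goal is to show that the argument for finite groups works for all affine group schemes, once one observation is added. The internal End of a simple object is a comodule algebra over the cocommutative Hopf algebra $D=\OO(G)^\circ$. By Schur's lemma its socle is multiplicity free, so it embeds in $D$ as a comodule. By cocommutativity the image is a subcoalgebra. Composing its product with the counit then gives the $2$-cocycle, and inverting the cocycle shows that the image is a Hopf subalgebra (Proposition \ref{division}).

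The result is Theorem \ref{main}, which classifies the indecomposable exact module categories over $\Coh_f(G)$, for every $G$, by Hopf subalgebras of $D$ with a $2$-cocycle. Hopf subalgebras of $D$ are formal subgroups of $G$. For finite $G$ they are the closed group subschemes, and we obtain \cite[Theorem 3.9]{G1} exactly as stated (Corollary \ref{finite}). \emph{For infinite $G$ that statement is false in general, and Theorem \ref{main} is its corrected form.} Example \ref{ga} is a counterexample for the additive group, and it can be read independently of the rest of the paper. For $G$ of finite type we show that the categories $\Coh_f^{(H,\psi)}(G)$ all occur in our list, and that they exhaust it only when $G$ is finite.

The only earlier proof we know is that of \cite{G1}; the result is used in \cite{GS} and has a super analogue in \cite{G2}. That proof first characterizes exactness through projective pro-objects, and checks it by a computation with projective covers. It then finds $H$ from a tensor subcategory and $\psi$ from a fiber functor, identifies the dual internal Hom with the completion of $\OO(H)_\psi$, and applies the Barr--Beck theorem. The identification compares two left exact functors on simple objects only, which by itself does not suffice. We need none of these steps. The subgroup, the cocycle and the internal End are found together, and exactness is checked directly from its definition.

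Several ingredients are well known. The use of internal Hom's and the argument in Lemma \ref{recon} are due to Ostrik \cite{O} (see \cite{SZ} for infinite categories). Lemma \ref{orbit} and the homotopy in Proposition \ref{modules} are variants of arguments in \cite[Section 3]{EO}. Reading off a cocycle from a colinear product on a Hopf algebra goes back to \cite{Sw,DT}. The closest recent work is Nakamura's \cite{N}. It treats right simple comodule algebras over pointed Hopf algebras, describes their simple Hopf modules (compare Proposition \ref{modules}(1)), and gives an embedding theorem in the graded case. For finite $G$, the exactness in Proposition \ref{modules} also follows from the much deeper theorems of \cite{Sk,CSZ}. We prove everything we need, apart from basic facts on comodules, the formal properties of internal Hom's and, in Section \ref{closed}, standard commutative algebra.

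\section{Preliminaries}

The field $k$ is algebraically closed of arbitrary characteristic, and $G$ is any affine group scheme over $k$. Closed group subschemes need not be reduced. We use Sweedler's notation without the summation sign.

\subsection{The Hopf algebra $D$}\label{hopf}
Let $D:=\OO(G)^\circ$ be the Hopf algebra of functionals on $\OO(G)$ which vanish on an ideal of finite codimension. It is cocommutative, hence pointed, and its group of grouplike elements is $G(k)$.

By a comodule we mean a right $D$-comodule. Let $\D$ be the tensor category of finite dimensional comodules; its Ind-objects are all the comodules. The simple comodules are the lines $\delta_g$, $g\in G(k)$, and $\delta_g\ot\delta_h=\delta_{gh}$. For a comodule $V$ set
$$V_g:=\{v\in V\mid v_0\ot v_1=v\ot g\}=\Hom_D(\delta_g,V).$$
The socle $\bigoplus_g V_g$ meets every nonzero subcomodule of $V$. Colinear maps $\theta:V\to D$ correspond bijectively to functionals $\lambda\in V^*$, by
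\begin{equation}\label{cofree}
\lambda=\varepsilon\theta,\qquad \theta(v)=\lambda(v_0)v_1 .
\end{equation}
In particular, direct sums of copies of $D$ are injective comodules. So $D\ot V$ is injective for every $V$, since $d\ot v\mapsto v_0\ot dv_1$ identifies it with such a sum.

For $X\in\Coh_f(G)$, let $X^\circ$ be the dual vector space with the transposed action of the commutative algebra $\OO(G)$, regarded as a comodule. Then $X\mapsto X^\circ$ is a tensor equivalence
\begin{equation}\label{dual}
\Coh_f(G)^{\op}\cong\D ,
\end{equation}
where ``op'' reverses the arrows but not the tensor product.

We shall use the following lemma of Takeuchi (see \cite[Lemma 5.2.10]{Mon}).

\begin{lemma}\label{inv}
Let $C$ be a pointed coalgebra and $B$ an algebra. A linear map $C\to B$ which takes invertible values on the grouplike elements is convolution invertible.
\end{lemma}

\begin{proof}
Since inverses are unique, we may assume $\dim C<\infty$. Then $\Hom_k(C,B)=C^*\ot B$, and evaluation at the grouplike elements is the quotient map by the nilpotent ideal $\operatorname{rad}(C^*)\ot B$.
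\end{proof}

\subsection{Formal subgroups}
A \emph{formal subgroup} of $G$ is a Hopf subalgebra $L\subseteq D$. Geometrically, $\operatorname{Spf}L^*$ is a subgroup of the formal completion $\operatorname{Spf}D^*$ of $G$ along $G(k)$. A closed group subscheme $H$ gives the formal subgroup $\OO(H)^\circ$. Other examples are the group algebras of abstract subgroups of $G(k)$.

A (normalized) \emph{$2$-cocycle} on $L$ is a convolution invertible functional $\psi$ on $L\ot L$ such that the product
\begin{equation}\label{star}
a*b:=\psi(a_1,b_1)\,a_2b_2
\end{equation}
is associative with unit $1$. Equivalently, $\psi(a,1)=\psi(1,a)=\varepsilon(a)$ and $\psi(a_1,b_1)\psi(a_2b_2,c)=\psi(b_1,c_1)\psi(a,b_2c_2)$. With the product $*$ and the coaction $\Delta$, the space $L$ is a comodule algebra, which we denote by $L_\psi$. Two $2$-cocycles $\psi,\psi'$ are \emph{cohomologous} if
\begin{equation}\label{cob}
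\psi(a_1,b_1)\gamma(a_2b_2)=\gamma(a_1)\gamma(b_1)\psi'(a_2,b_2)
\end{equation}
for some convolution invertible $\gamma\in L^*$. For $g\in G(k)$, define a $2$-cocycle $\psi^g$ on $gLg^{-1}$ by $\psi^g(gag^{-1},gbg^{-1}):=\psi(a,b)$. The pairs $(L,\psi)$ and $(L',\psi')$ are \emph{conjugate} if, for some $g$, we have $L'=gLg^{-1}$ and $\psi'$ is cohomologous to $\psi^g$.

\subsection{Module categories}\label{modcat}
We use the definitions of \cite[Section 2.3]{G1}. A module category is a locally finite $k$-linear abelian category with a bilinear, biexact left action. It is \emph{indecomposable} if it is nonzero and is not a direct sum of two nonzero module subcategories. It is \emph{exact} if all additive module functors from it to module categories are exact functors. These notions are self-dual. So, by (\ref{dual}), the assignment $\M\mapsto\M^{\op}$ identifies the indecomposable exact module categories over $\D$ with those over $\Coh_f(G)$.

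Let $A$ be a comodule algebra. An \emph{$A$-module} will mean a right $A$-module in the category of comodules, and $\md(A)$ will denote the category of $A$-modules of finite length. For $X\in\D$ we have
\begin{equation}\label{free}
\Hom_A(X\ot A,N)=\Hom_D(X,N).
\end{equation}
An $A$-module is the directed union of the submodules generated by its finite dimensional subcomodules. Hence every object of $\md(A)$ is a quotient of some $X\ot A$ with $X\in\D$.

Let $\delta$ be an object of a $\D$-module category $\M$. For $N\in\M$, the \emph{internal Hom} $R(N)=\underline{\Hom}(\delta,N)$ is the comodule representing a left exact functor of $X\in\D$:
\begin{equation}\label{ihom}
\Hom_\M(X\ot\delta,N)=\Hom_D(X,R(N)).
\end{equation}
We recall its formal properties, which follow from Yoneda's lemma and rigidity (see \cite[Section 7.9]{EGNO}). The \emph{internal End} $A:=R(\delta)$ is a comodule algebra and $R(N)$ is an $A$-module, the product of $\xi:X\ot\delta\to N$ and $a:Y\ot\delta\to\delta$ being $\xi\circ(\id_X\ot a)$. The functor $R$ is a left exact module functor; in particular, $R(X\ot\delta)=X\ot A$. The map
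\begin{equation}\label{ff}
R:\Hom_\M(X\ot\delta,N)\to\Hom_A(X\ot A,R(N))
\end{equation}
is the bijection given by (\ref{ihom}) and (\ref{free}).

\section{Exact module categories over $\Coh_f(G)$}

\subsection{Division algebras}

\begin{definition}
A comodule algebra $A$ is a \emph{division algebra} if $A_1$ is one dimensional and every nonzero element of every $A_g$, $g\in G(k)$, is invertible in $A$.
\end{definition}

If $0\ne a\in A_g$, then $a^{-1}\in A_{g^{-1}}$ and $a^{-1}A_g\subseteq A_1$. Thus $\dim A_g\le1$ for all $g$.

\begin{proposition}\label{division}
The following hold:

1) Up to isomorphism, the division algebras are exactly the comodule algebras $L_\psi$.

2) $L_\psi\cong L'_{\psi'}$ if and only if $L=L'$ and $\psi,\psi'$ are cohomologous.
\end{proposition}

\begin{proof}
1) The space $(L_\psi)_g$ is $kg$ if $g\in L$, and zero otherwise. Since $g*g^{-1}$ and $g^{-1}*g$ are nonzero scalars, $L_\psi$ is a division algebra.

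Conversely, let $A$ be a division algebra. Choose $\lambda\in A^*$ with $\lambda(1)=1$ which is nonzero on each of the lines $A_g\neq0$; this is possible because their sum is direct. The colinear map $\theta:A\to D$ given by (\ref{cofree}) sends $a\in A_g$ to $\lambda(a)g$. So it is injective on the socle, and hence injective. Its image $L$ contains $\theta(1)=1$ and satisfies $\Delta(L)\subseteq L\ot D$. By cocommutativity, $L$ is a subcoalgebra.

Transport the product of $A$ to a product $*$ on $L$, and set $\psi(a,b):=\varepsilon(a*b)$. The map $*:L\ot L\to D$ is colinear, so by (\ref{cofree}) it is given by formula (\ref{star}). For grouplike $g,h\in L$, the element $g*h=\psi(g,h)gh$ is a product of two units, so $\psi(g,h)\ne0$. By Lemma \ref{inv}, $\psi$ is convolution invertible. Therefore
$$ab=\psi^{-1}(a_1,b_1)\,a_2*b_2\in L\qquad(a,b\in L),$$
and $L$ is a subbialgebra of $D$. Its grouplike elements are the $g$ with $A_g\ne0$, and this set is closed under inversion. By Lemma \ref{inv} applied to $\id_L$, it has an antipode. Thus $L$ is a Hopf subalgebra, $\psi$ is a $2$-cocycle, and $A\cong L_\psi$.

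2) By (\ref{cofree}), a colinear map $L\to D$ has the form $a\mapsto\gamma(a_1)a_2$ with $\gamma\in L^*$, so its image lies in $L$. Hence an isomorphism forces $L'\subseteq L$, and by symmetry $L'=L$. Such a map $L\to L$ is bijective if and only if $\gamma$ is convolution invertible. By (\ref{cofree}) again, its multiplicativity can be tested after applying $\varepsilon$, which gives (\ref{cob}).
\end{proof}

\subsection{Modules over a division algebra}

\begin{proposition}\label{modules}
Let $A$ be a division algebra. The following hold:

1) The simple $A$-modules are the modules $\delta_g\ot A$, $g\in G(k)$, and $\md(A)$ is an indecomposable $\D$-module category.

2) The module category $\md(A)$ is exact.
\end{proposition}

\begin{proof}
1) A nonzero submodule of $A$ meets some $A_g$, so it contains a unit. Thus $A$ is simple, and so is every $\delta_g\ot A$. By (\ref{free}), each nonzero $A$-module receives a nonzero map from some $\delta_g\ot A$, so there are no other simple modules. Since $\End_A(A)=A_1=k$, the category $\md(A)$ is locally finite. It is stable under $\D$, because $X\ot N$ has a finite filtration with quotients $\delta_g\ot N$. It is indecomposable, because $G(k)$ permutes its simple objects transitively.

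2) Let $E=(0\to N'\xrightarrow{i}N\xrightarrow{q}N''\to0)$ be an exact sequence in $\md(A)$, and let $u:k\to D$ be the unit map.

Every extension of a simple $A$-module $\delta_g\ot A$ by $D\ot N'$ splits. Indeed, it splits as an extension of comodules, since $D\ot N'$ is injective. So the inclusion $\delta_g\to\delta_g\ot A$ lifts to the extension, and (\ref{free}) turns the lift into an $A$-linear section. By induction on length, $\operatorname{Ext}^1_A(N'',D\ot N')=0$. Hence there is an $A$-linear map $r:N\to D\ot N'$ with $ri=u\ot\id_{N'}$. As $N$ has finite length, $r$ takes values in $X\ot N'$ for some finite dimensional subcomodule $X\subseteq D$ containing $1$. From now on we view $u$ as a monomorphism $k\to X$.

The map $u\ot\id_N-(\id_X\ot i)r$ vanishes on $N'$, so it equals $sq$ for some $s:N''\to X\ot N$. Composing with $\id_X\ot q$ gives $(\id_X\ot q)s=u\ot\id_{N''}$. Thus $(r,s)$ is a null homotopy of the map of complexes $u\ot\id:E\to X\ot E$.

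Let $F$ be an additive module functor on $\md(A)$. Then the map $u\ot\id:F(E)\to X\ot F(E)$ is null homotopic as well. On each homology object $K$ of $F(E)$ it induces $u\ot\id:K\to X\ot K$, which is therefore zero. But this map is a monomorphism, since the action is biexact. So $K=0$, and $F(E)$ is exact.
\end{proof}

\subsection{Reconstruction}
Let $\M$ be a $\D$-module category with a simple object $\delta$, and let $R$ and $A$ be as in Section \ref{modcat}. The simple objects isomorphic to $\delta_g\ot\delta$, $g\in G(k)$, form the \emph{orbit} of $\delta$.

\begin{lemma}\label{recon}
The following hold:

1) $A$ is a division algebra, and $R$ takes values in $\md(A)$.

2) If $R$ is exact and every simple object of $\M$ lies in the orbit of $\delta$, then $R:\M\to\md(A)$ is an equivalence of module categories.
\end{lemma}

\begin{proof}
1) We have $A_g=\Hom_\M(\delta_g\ot\delta,\delta)$, and the product is composition. So $A$ is a division algebra by Schur's lemma. Let $N$ be simple. If $R(N)\ne0$, then $R(N)_g=\Hom_\M(\delta_g\ot\delta,N)\ne0$ for some $g$. Hence $N\cong\delta_g\ot\delta$, and $R(N)\cong\delta_g\ot A$ is simple. Being left exact, $R$ therefore preserves finiteness of length.

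2) The functor $R$ is exact and kills no simple object, so it reflects epimorphisms. For $N\in\M$, choose an epimorphism $X\ot A\to R(N)$. By (\ref{ff}) it comes from an epimorphism $X\ot\delta\to N$. Thus every $N$ has a presentation $Y\ot\delta\to X\ot\delta\to N\to0$. Applying $\Hom_\M(-,N')$ and $\Hom_A(R(-),R(N'))$ to it, we see from (\ref{ff}) that $R$ is fully faithful. Finally, every object of $\md(A)$ is the cokernel of a map $Y\ot A\to X\ot A$, and so lies in the essential image of $R$.
\end{proof}

\begin{lemma}\label{orbit}
If $\M$ is indecomposable and exact, then every simple object of $\M$ lies in the orbit of $\delta$.
\end{lemma}

\begin{proof}
Let $\M_0$ (resp., $\M_1$) consist of the objects whose composition factors all lie inside (resp., outside) the orbit. Both are module subcategories, since $X\ot N$ is filtered by objects $\delta_g\ot N$. Let $t_j(N)$ be the largest subobject of $N$ in $\M_j$. For $K\in\M_j$ we have
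$$\Hom_\M(K,X\ot(N/t_j(N)))=\Hom_\M(X^*\ot K,N/t_j(N))=0,$$
so $t_j(X\ot N)=X\ot t_j(N)$. Thus $t_j:\M\to\M$ is an additive module functor, and hence exact. The natural map $t_0(N)\oplus t_1(N)\to N$ is an isomorphism for simple $N$, and so for all $N$ by induction on length. Therefore $\M=\M_0\oplus\M_1$, which forces $\M_1=0$.
\end{proof}

\subsection{The classification}
For a formal subgroup $L$ with a $2$-cocycle $\psi$, define the $\Coh_f(G)$-module category
$$\M(L,\psi):=\md(L_\psi)^{\op}.$$
One should think of its objects as the linear duals of the $L_\psi$-modules, that is, as $(L,\psi)$-equivariant sheaves on the formal completion of $G$.

\begin{theorem}\label{main}
For every affine group scheme $G$ over $k$, the assignment $(L,\psi)\mapsto\M(L,\psi)$ induces a bijection from the conjugacy classes of formal subgroups of $G$ with a $2$-cocycle onto the equivalence classes of indecomposable exact module categories over $\Coh_f(G)$.
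\end{theorem}

\begin{proof}
By Section \ref{modcat} we may work over $\D$. Each $\md(L_\psi)$ is indecomposable and exact by Propositions \ref{division} and \ref{modules}.

Let $\M$ be indecomposable and exact, and let $A$ be the internal End of any simple object. By Lemma \ref{recon}(1), $A$ is a division algebra and $R:\M\to\md(A)$ is a module functor. It is exact because $\M$ is. By Lemmas \ref{orbit} and \ref{recon}(2) it is an equivalence, and by Proposition \ref{division}(1) we have $A\cong L_\psi$ for some pair $(L,\psi)$.

It remains to compare two pairs. Set $A:=L_\psi$ and $A':=L'_{\psi'}$. Then $\md(A)\cong\md(A')$ if and only if $A'$ is isomorphic to the internal End of a simple object of $\md(A)$. Indeed, sufficiency was just proved, and necessity holds because $A'$ is the internal End of the simple object $A'$ of $\md(A')$. By (\ref{free}), the internal End of $\delta_g\ot A$ is $\delta_g\ot A\ot\delta_{g^{-1}}$. This is the algebra $L_\psi$ with the coaction $a\mapsto a_1\ot ga_2g^{-1}$, and $a\mapsto gag^{-1}$ identifies it with $(gLg^{-1})_{\psi^g}$. The theorem now follows from Proposition \ref{division}(2).
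\end{proof}

\section{Closed group subschemes}\label{closed}

In this section we compare Theorem \ref{main} with \cite[Theorem 3.9]{G1}.

\subsection{Equivariant coherent sheaves}
Let $G$ be of finite type, let $H$ be a closed group subscheme, and let $\psi:H\times H\to\mathbb{G}_m$ be a normalized $2$-cocycle. As an element of $\OO(H)^{\ot2}$, $\psi$ defines a $2$-cocycle on $L:=\OO(H)^\circ$. The product of $L_\psi$ is the transpose of the coproduct $f\mapsto\Delta(f)\psi$ of the twisted coalgebra $\OO(H)_\psi$.

Let $\mu,\mathrm{pr}:G\times H\to G$ be the multiplication and the projection. An \emph{$(H,\psi)$-equivariant coherent sheaf} on $G$ is a coherent sheaf $S$ with an isomorphism $\mu^*S\cong\mathrm{pr}^*S$ satisfying the associativity condition twisted by $\psi$. In terms of modules, this is a finitely generated $\OO(G)$-module $S$ with a right $\OO(H)_\psi$-comodule structure $\rho$ such that $\rho(fs)=\mu^\sharp(f)\rho(s)$, the isomorphism being the linear extension of $\rho$.\footnote{This is the convention of \cite[Proposition 3.7]{G1}. The opposite convention replaces $\psi$ by $\psi^{-1}$ throughout, which affects none of the classification statements.} Those supported on finitely many cosets $gH$, $g\in G(k)$, form the abelian category $\Coh_f^{(H,\psi)}(G)$. The category $\Coh_f(G)$ acts on it by $X\ot S$, with $\OO(H)_\psi$ coacting on the factor $S$.

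\begin{corollary}[{\cite[Theorem 3.9]{G1} for finite $G$}]\label{finite}
If $G$ is a finite group scheme, then $(H,\psi)\mapsto\Coh_f^{(H,\psi)}(G)$ induces a bijection from the conjugacy classes of closed group subschemes with a $2$-cocycle onto the equivalence classes of indecomposable exact module categories over $\Coh_f(G)$.
\end{corollary}

\begin{proof}
Here $D=\OO(G)^*$. Its Hopf subalgebras are the duals of the quotient Hopf algebras $\OO(H)$, and the two notions of $2$-cocycle coincide. Transposing $\rho$ makes $S^\circ$ an $L_\psi$-module, and conversely. Thus $\Coh_f^{(H,\psi)}(G)\cong\M(L,\psi)$, and Theorem \ref{main} applies.
\end{proof}

\begin{proposition}\label{compare}
For any $G$ of finite type, $\Coh_f^{(H,\psi)}(G)$ is a module category equivalent to $\M(\OO(H)^\circ,\psi)$. In particular, it is indecomposable and exact.
\end{proposition}

\begin{proof}
Set $\N:=\Coh_f^{(H,\psi)}(G)$ and $\delta:=\OO(H)_\psi\in\N$. Let $I_g$ be the ideal of the coset $gH$. It is $H$-stable, so $I_gS$ is a subobject of any $S\in\N$. Since $\OO(G)$ is noetherian, $S$ is killed by a finite product of such ideals. If $I_1S=0$, then restricting $\mu^*S\cong\mathrm{pr}^*S$ to $\{1\}\times H$ gives $S\cong V\ot_k\delta$, where $V$ is the fiber of $S$ at $1$. Counting ranks over $\OO(H)$, we see that $\delta$ is simple. By translation, every object of $\N$ has a finite composition series with factors $\delta_g\ot\delta$.

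Let $S^\circ$ be the union of the duals of the finite dimensional quotient modules of $S$. Since $X\ot\delta$ is a cofree $\OO(H)_\psi$-comodule,
$$\Hom_\N(S,X\ot\delta)=\Hom_{\OO(G)}(S,X)=\Hom_D(X^\circ,S^\circ)$$
for $X\in\Coh_f(G)$. In particular $\End_\N(\delta)=k$, so $\N$ is locally finite. This formula also shows that for the $\D$-module category $\N^{\op}$ we have $R(S)=S^\circ$, and that the internal End of $\delta$ is $(\OO(H)_\psi)^\circ=L_\psi$.

By Lemma \ref{recon}(2), it remains to check that $S^\circ\to T^\circ$ is onto for $T\subseteq S$. An element of $T^\circ$ vanishes on $JT$ for some ideal $J$ of finite codimension. By the Artin--Rees lemma, $J^nS\cap T\subseteq JT$ for large $n$. So the element extends to a functional on the finite dimensional space $S/J^nS$.
\end{proof}

\subsection{Counterexamples}

\begin{example}\label{ga}
Let $G=\mathbb{G}_a$ over $k=\mathbb{C}$. An object of $\Coh_f(G)$ is a finite dimensional vector space with an operator $x$, which acts on tensor products by $x\ot1+1\ot x$. The decomposition into generalized eigenspaces is an exact tensor functor to the category $\M$ of finite dimensional vector spaces graded by the abstract group $(\mathbb{C},+)$. This makes $\M$ a module category over $\Coh_f(G)$. It is semisimple, hence exact. It has infinitely many simple objects, and the $\delta_g$ permute them transitively, so it is indecomposable.

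The only closed group subschemes of $G$ are $0$ and $G$. The first gives the module category $\Coh_f(G)$, which is not semisimple. The second gives $\Vect$, which has one simple object. Therefore $\M$ is not equivalent to any $\Coh_f^{(H,\psi)}(G)$.
\end{example}

The proof in \cite{G1} takes a certain tensor subcategory of $\Coh_f(G)$ to be $\Coh_f(H)$ for a closed $H$. In Example \ref{ga} this subcategory consists of the spaces on which $x$ is nilpotent, and there is no such $H$. The same thing happens in general.

\begin{corollary}
Let $G$ be of finite type. The categories $\Coh_f^{(H,\psi)}(G)$ exhaust the indecomposable exact module categories over $\Coh_f(G)$ if and only if $G$ is finite.
\end{corollary}

\begin{proof}
Suppose $\dim G>0$, and let $\mathfrak m$ be the augmentation ideal of $\OO(G)$. The algebra of distributions $L:=\bigcup_n(\OO(G)/\mathfrak m^n)^*$ is a formal subgroup which is stable under conjugation. It is infinite dimensional, and its only grouplike element is $1$. A closed $H$ with $H(k)=\{1\}$ is finite, so $L$ is not of the form $\OO(H)^\circ$. By Theorem \ref{main} and Proposition \ref{compare}, $\M(L,1)$ is not equivalent to any $\Coh_f^{(H,\psi)}(G)$. The converse is Corollary \ref{finite}.
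\end{proof}

\begin{remark}
The finite type hypothesis in Proposition \ref{compare} cannot be dropped. In characteristic $p>0$, let $G=\Spec k[x^{1/p^\infty}]$ with all $x^{1/p^n}$ primitive, and let $H$ be defined by $x=0$. The finite dimensional quotients of the perfect ring $\OO(G)$ are reduced, so $\D$ is semisimple. By (\ref{free}) and Proposition \ref{modules}(1), every $\M(L,\psi)$ is then semisimple. But $\OO(G)/(x^2)$ is a nonsplit self-extension of $\OO(H)$ in $\Coh_f^{(H,1)}(G)$. So this category does not occur in Theorem \ref{main}, and hence is not an indecomposable exact module category.
\end{remark}

\end{document}
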